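# Anisotropic conductivity from n+2 current densities: a short proof without Fredholm theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal, Guo and Monard proved that $n+2$ suitable internal current densities determine an anisotropic conductivity with Lipschitz stability, provided that a certain coupled elliptic system is injective. We give a short proof based on a matrix computation and Plancherel's identity. The proof also shows that uniqueness and stability of the conductivity hold without the injectivity assumption.

## 1. The theorem

### Setting

Let $X\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and fix $\kappa\ge1$. A *conductivity* is a measurable symmetric matrix field with $\kappa^{-1}I\le\gamma\le\kappa I$. For $1\le i\le n+2$, let $u_i\in H^1(X)$ solve
$$\nabla\cdot(\gamma\nabla u_i)=0,\qquad u_i|_{\partial X}=g_i .$$
The data are the currents $H_i=\gamma\nabla u_i$, written collectively as $H_I$. Primes denote the same objects for a second conductivity $\gamma'$ with the same $g_i$.

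For a map $v=(v_1,\dots,v_n)$, let $\nabla v$ be the matrix with columns $\nabla v_i$. The curl of a matrix field is taken column by column, and $\|\cdot\|$ is the $L^2$ norm. Put
$$u=(u_1,\dots,u_n),\quad U=\nabla u,\quad H=\gamma U,\quad \mu_k=H^{-1}H_{n+k},\quad Z_k=\nabla\mu_k\quad(k=1,2).$$
We assume the following.

* **(a)** $|\det U|$ and $|\det Z_2|$ are bounded below by a positive constant.
* **(b)** There are antisymmetric matrix fields $\Omega_1,\Omega_2$ such that
$$S=\big(Z_2^{-T}Z_1^T\Omega_1+HZ_1^T\Omega_2\big)^{\rm sym}$$
is uniformly positive definite.
* **(c)** $H_I,Z_1,Z_2,\Omega_1,\Omega_2$ are Lipschitz on $\overline X$.

Conditions (a) and (b) are contained in Hypotheses 2.2 and 2.4 of [1]. We do not need $Z_1$ to be invertible. Condition (c) is the regularity implicit in [1], where the coefficients $W_{ij}$ below are built from first derivatives of these fields and are taken to be bounded.

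**Theorem.** *Assume (a)–(c).*

**(i)** *With the coefficients $W_{ij}$ of [1], which are computed from the data by (6) below, $u$ solves the elliptic system*
$$-\nabla\cdot(S\nabla u_j)+\sum_iW_{ij}\cdot\nabla u_i=0,\qquad u_j|_{\partial X}=g_j\qquad(1\le j\le n).\tag{1}$$
*If the homogeneous problem has only the trivial solution, then (1) determines $u$, and hence $\gamma=HU^{-1}$.*

**(ii)** *Whether or not (1) is injective, every conductivity $\gamma'$ with $H'_I\in H^1(X)\cap C(X)$ satisfies*
$$\|\gamma-\gamma'\|\le C\,\|H_I-H_I'\|_{H^1(X)} .\tag{2}$$

**(iii)** *If in addition $H'$ is invertible with $|H'^{-1}|\le M$, then*
$$\|\nabla\times(\gamma^{-1}-\gamma'^{-1})\|\le CM\,\|H_I-H_I'\|_{H^1(X)} .\tag{3}$$

*The constant $C$ depends only on $X$, $\kappa$ and $H_I$.*

### Previous results

The main theorem of Bal, Guo and Monard [1, Theorem 2.9] consists of (i) and the sum of the estimates (2) and (3). There the estimates are obtained only when (1) is injective and the two data sets are close.

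The statement in [1] says "close in $H^1$", but its proof takes the data close in $W^{1,\infty}$. Closeness in $L^\infty$ already allows $M=2\|H^{-1}\|_{L^\infty}$, so our theorem contains that result. If both data sets satisfy (a) and (c) with common constants, no closeness is needed at all. Section 3.2 shows that $H^1$-closeness with no further bound cannot give a uniform constant for the curl term.

I know of no other proof of the theorem of [1]. That paper also gives local formulas under a different rank hypothesis, developed for $n=2$ in [2]. Lee and Kim [5] obtain existence and uniqueness in the plane from three currents and suitable boundary conditions. Bal [3] treats hybrid inverse problems through the general theory of redundant elliptic systems, in which injectivity is a separate question.

### What is new

The proof in [1] subtracts the second-order systems for the two data sets. It inverts the result using the Lax–Milgram theorem, Rellich's theorem and the Fredholm alternative. It must then bound, in $H^{-1}$, a source term containing second derivatives of $H_I-H'_I$.

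None of this is needed. System (1) comes from first-order relations $R\nabla u=0$. The new observation is that (b) and the symmetry of $\gamma$ leave these relations, with frozen coefficients, no nonzero homogeneous quadratic solution (Step 3). Plancherel's identity then gives $\|\nabla v\|\le C\|R\nabla v\|$ on $H^1_0$ (Step 4), and stability reduces to a pointwise inequality (Step 5). No boundary value problem is inverted, and the difference of the data is differentiated only once.

The identities in Steps 1 and 2 and the curl formula in Step 5 are due to [1], and are proved again here. Step 4 borrows the idea behind the classical proof of Korn's inequality [4], namely to recover all second derivatives from derivatives of the given first-order expression. We combine it with the simplest Carleman weight. For general inequalities of Korn type see [6, 7]. No result of these references is used in the proof.

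## 2. Proof

### Step 1. The first-order relations

Put $Z_0=H^{-T}$ and define a linear map on $n\times n$ matrices by
$$R(x)V=\big(Z_k(x)V^T-VZ_k(x)^T\big)_{k=0,1,2}.$$
It depends only on the data and is Lipschitz in $x$. We claim that
$$RU=0.\tag{4}$$
For $k=0$ this says that $UZ_0^T=\gamma^{-1}$ is symmetric. For $k=1,2$, multiplying $H_{n+k}=H\mu_k$ by $\gamma^{-1}$ gives $du_{n+k}=\sum_i\mu_k^i\,du_i$. Hence $\sum_i d\mu^i_k\wedge du_i=0$, which says that $Z_kU^T$ is symmetric. We used the rule $d(f\,dw)=df\wedge dw$, valid for $f,w\in H^1_{\rm loc}$ by approximation.

### Step 2. Proof of (i)

Let $v\in H^1$ satisfy $R\nabla v=0$. Take $Y=Z_k^{-T}$ with $k\in\{0,2\}$, take $Z=Z_l$ with $l\in\{1,2\}$, and let $\Omega$ be a constant antisymmetric matrix. Regard the columns $Y_i$ of $Y$ and the columns $\xi_i$ of $\Omega^TZ$ as first-order differential operators. The matrices $Y^T\nabla v$ and $(\nabla v)Z^T$ are symmetric, so
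$$Y_jv_i=Y_iv_j,\qquad \sum_i\xi_iv_i=\operatorname{tr}\big(\Omega(\nabla v)Z^T\big)=0 .$$
Apply $Y_j$ to the second relation, commute it past $\xi_i$, and use the first:
$$0=\sum_i\big(\xi_iY_iv_j+[Y_j,\xi_i]v_i\big)=\operatorname{tr}(YZ^T\Omega\,\nabla^2v_j)+\sum_ib_{ij}\cdot\nabla v_i ,\tag{5}$$
where
$$b_{ij}=b_{ij}(Y,Z;\Omega)=[Y_j,\xi_i]+\delta_{ij}\sum_m(\xi_m\cdot\nabla)Y_m .$$
The coefficients are Lipschitz, so this computation is valid in $H^{-1}$.

Identity (5) is linear in $\Omega$, so we may now substitute a Lipschitz field $\Omega(x)$ for $\Omega$, without differentiating it. Take $v=u$ and add the cases $(Z_2^{-T},Z_1;\Omega_1)$ and $(H,Z_1;\Omega_2)$. The principal part is $\operatorname{tr}(S\nabla^2u_j)$, and we obtain (1) with
$$W_{ij}=\delta_{ij}\nabla\cdot S-b_{ij}(Z_2^{-T},Z_1;\Omega_1)-b_{ij}(H,Z_1;\Omega_2).\tag{6}$$
For $\Omega=e_p\otimes e_q-e_q\otimes e_p$, these two families $b_{ij}$ are the fields $v_{ij}^{pq}$ and $\tilde v_{ij}^{pq}$ of [1]. So (1) is the system of [1], where the factor $\delta_{ij}$ in (6) is omitted by a misprint. The uniqueness assertion in (i) follows by linearity.

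### Step 3. There are no quadratic solutions

**Lemma 1.** *Let $x_0\in\overline X$. If $v:\mathbb R^n\to\mathbb R^n$ is a homogeneous quadratic polynomial with $R(x_0)\nabla v\equiv0$, then $v=0$.*

*Proof.* Freeze all coefficients at $x_0$ and put $N_l=HZ_l^T$ for $l=1,2$. By (4), $\gamma^{-1}N_l=UZ_l^T$ is symmetric, that is,
$$N_l\gamma=\gamma N_l^T .$$
(This holds at almost every point. At any other $x_0$, let $\gamma$ be a subsequential limit of its values at such points tending to $x_0$.)

Let $D=\nabla^2v_j$. With frozen coefficients $b_{ij}=0$, so (5) says that $DYZ^T$ is orthogonal to all antisymmetric matrices. Taking $(k,l)=(0,1),(0,2),(2,1)$ gives
$$DP=P^TD\qquad\text{for }P=N_1,\ N_2,\ N_2^{-1}N_1 .$$
Now $\gamma DN_l=\gamma N_l^TD=N_l\gamma D$. Thus $\gamma D$ commutes with $N_1$ and $N_2$, and hence with all three matrices $P$. The positive semidefinite matrix $B=D\gamma D$ therefore satisfies
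$$BP=DP\gamma D=P^TB .$$
So each $BP$ is symmetric, and
$$\operatorname{tr}(BS)=\operatorname{tr}(BN_2^{-1}N_1\Omega_1)+\operatorname{tr}(BN_1\Omega_2)=0 .$$
Since $S>0$, this forces $B=0$. Since $\gamma>0$, it follows that $D=0$. ∎

### Step 4. A Korn-type inequality

**Lemma 2.** *There is a constant $C_0=C_0(X,H_I)$ such that $\|\nabla v\|\le C_0\|R\nabla v\|$ for all $v\in H^1_0(X;\mathbb R^n)$.*

*Proof.* Consider the finite-dimensional space of tuples $T=(\partial_p\nabla w)_{p=1}^n$, with $w$ a quadratic map. By Lemma 1, the linear map $A(x)T=(R(x)T_p)_p$ is injective on this space for every $x\in\overline X$. Its left inverse $\Lambda=(A^*A)^{-1}A^*$ is therefore Lipschitz on $\overline X$. Write $\Lambda_{pq}$ for the blocks of $\Lambda$.

By density we may take $v\in C_c^\infty(X;\mathbb R^n)$. With $V=\nabla v$,
$$\partial_pV=\sum_q\Lambda_{pq}R\,\partial_qV=\sum_q\partial_qF_{pq}-G_p ,$$
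where
$$F_{pq}=\Lambda_{pq}RV,\qquad G_p=\sum_q\big(\partial_q(\Lambda_{pq}R)\big)V .$$
These fields have compact support. They satisfy $|F|\le L|RV|$ and $|G|\le L|V|$ for a constant $L>0$ depending only on $R$.

Take the Fourier transform at the complex frequency $\zeta=\xi+i\tau e_1$, with $\xi\in\mathbb R^n$ and $\tau=2L$. The Cauchy–Schwarz inequality gives $|\zeta||\hat V|\le|\zeta||\hat F|+|\hat G|$. Since $|\zeta|\ge\tau$,
$$|\hat V(\zeta)|\le|\hat F(\zeta)|+\tau^{-1}|\hat G(\zeta)| .$$
Plancherel's identity in $\xi$ yields
$$\|e^{\tau x_1}V\|\le L\|e^{\tau x_1}RV\|+\tfrac12\|e^{\tau x_1}V\| .$$
The lemma follows with $C_0=2Le^{2L\operatorname{diam}X}$. ∎

### Step 5. Proof of (ii) and (iii)

Put $h=H'_I-H_I$ and $\eta=|h|+|\nabla h|$. We first show that
$$|RU'|\le C\eta\quad\text{almost everywhere}.\tag{7}$$
Note that $|U'|\le\kappa|H'|\le C(1+|h|)$. Let $\varepsilon=(2\|H^{-1}\|_{L^\infty})^{-1}$.

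* Where $|h|\ge\varepsilon$, we have $|RU'|\le C(1+|h|)\le C|h|$.
* On the open set where $|h|<\varepsilon$, the matrices on the segment from $H$ to $H'$ have uniformly bounded inverses. Since $Z_0,\mu_1,\mu_2$ are smooth functions of $H_I$, and $\nabla H_I$ is bounded, the chain rule gives $|R-R'|\le C\eta$. Step 1, applied to $\gamma'$ on this set, gives $R'U'=0$. Hence $|RU'|=|(R-R')U'|\le C\eta$.

This proves (7). Since $u'-u\in H_0^1$, Lemma 2 and (4) give
$$\|U'-U\|\le C_0\|RU'\|\le C\|h\|_{H^1}.$$
Let $E=\gamma'^{-1}-\gamma^{-1}$. Then
$$EH=(U'-U)-\gamma'^{-1}(H'-H),\qquad \gamma-\gamma'=\gamma E\gamma' .$$
The first identity gives $\|E\|\le C\|h\|_{H^1}$, and the second gives (2).

For (3), observe that the $l$-th column of $\gamma^{-1}=UH^{-1}$ is the one-form $\sum_i(H^{-1})_{il}\,du_i$. Its exterior derivative has components
$$\partial_q(\gamma^{-1})_{pl}-\partial_p(\gamma^{-1})_{ql}=(\Gamma_p)_{ql}-(\Gamma_q)_{pl},\qquad \Gamma_p=-U\partial_p(H^{-1})=\gamma^{-1}(\partial_pH)H^{-1}.$$
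The same holds for $\gamma'$, and
$$\Gamma_p'-\Gamma_p=\big[\gamma'^{-1}\partial_p(H'-H)+E\,\partial_pH-\Gamma_p(H'-H)\big]H'^{-1}.$$
Thus $|\nabla\times E|\le CM(\eta+|E|)$, which gives (3). The theorem is proved. ∎

## 3. Two complements

Neither complement is needed for the proof above.

### 3.1. Reconstruction without injectivity, and noisy data

We do not claim that (1) is always injective. However, by (4) and Lemma 2, $u$ is always the unique minimizer of the coercive quadratic functional $\|R\nabla w\|^2$ among maps $w$ with boundary values $(g_1,\dots,g_n)$.

This procedure also accepts data that come from no conductivity. Let $H_I'=H_I+h$, where $h$ is arbitrary and small in $W^{1,\infty}$. Then $|R-R'|\le C\eta$ is uniformly small, so Lemma 2 holds for $R'$ with constant $2C_0$. Hence $\|R'\nabla w\|^2$ has a unique minimizer $w$ with the given boundary values. By minimality,
$$\|\nabla w-U\|\le2C_0\|R'(\nabla w-U)\|\le4C_0\|R'U\|=4C_0\|(R'-R)U\|\le C\|h\|_{H^1}.$$
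The reconstructed resistivity $\rho=(\nabla w)H'^{-1}$ then satisfies
$$\|\rho-\gamma^{-1}\|+\|\nabla\times(\rho-\gamma^{-1})\|\le C\|h\|_{H^1}.$$
For the curl term, note as in Step 5 that its components are differences of entries of the matrices
$$(\nabla w-U)\,\partial_p(H'^{-1})+U\,\partial_p(H'^{-1}-H^{-1}).$$

### 3.2. Closeness in $H^1$ alone does not control the curl

Let $X$ be the unit disc, $\kappa=2$ and $\gamma=I$. Take
$$(u_1,\dots,u_4)=\big(x_1,\ x_2,\ x_1x_2,\ \tfrac12(x_1^2-x_2^2)\big).$$
Then $J=Z_2^{-T}Z_1^T$ is a rotation by a right angle, and (a)–(c) hold with $\Omega_1=J^T$, $\Omega_2=0$ and $S=I$. System (1) is the Laplace equation, so it is injective.

For large $N$, choose a smooth $\phi>0$ that is constant on $(-\infty,-1]$, equals $e^s$ on $[0,1]$, and equals $N$ on $[N,\infty)$. We can arrange that $0\le\dot\phi\le\phi$ and $|\dot\phi|+|\ddot\phi|\le C$, with $C$ independent of $N$. Set
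$$f(t)=\phi(t+2N)/N,\qquad \Phi(x)=f(\log|x|)\,x .$$
The map $\Phi$ is a smooth diffeomorphism of the disc, equal to the identity for $|x|\ge e^{-N}$. In the polar frame, $D\Phi=\operatorname{diag}(f+\dot f,f)$.

By change of variables, the functions $u_i'=u_i\circ\Phi$ are the potentials of the smooth conductivity
$$\gamma'=(\det D\Phi)(D\Phi^TD\Phi)^{-1}=\operatorname{diag}(a^{-1},a),\qquad a=1+\dot f/f\in[1,2].$$
Its currents are $H_i'=(fI+\dot f\,e_\theta\otimes e_\theta)\,(\nabla u_i)\circ\Phi$. So $h$ is supported in $|x|\le e^{-N}$, and $\eta\le C+C(|\dot f|+|\ddot f|)/|x|$. Therefore
$$\|h\|_{H^1}^2\le Ce^{-2N}+C\int(\dot f^2+\ddot f^2)\,dt\le C/N .$$

On the annulus $e^{-2N}<r<e^{1-2N}$ we have $a=2$. There the first Cartesian column of $\gamma'^{-1}$ is the one-form $2\cos\theta\,dr-\frac12r\sin\theta\,d\theta$, whose curl is $3\sin\theta/(2r)$. Hence
$$\|\nabla\times(\gamma'^{-1}-\gamma^{-1})\|^2\ge9\pi/4$$
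for all large $N$, although $\|h\|_{H^1}\to0$. So the curl estimate requires some further bound, such as the one in (iii) or the $W^{1,\infty}$-closeness used in [1].
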